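\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Fahs' formula for $n\times n$ Toeplitz determinants with root and jump singularities in arbitrary positions. Both the upper and the lower bound come from writing the determinant as a sum of squares. The argument is the same whether or not the singularities merge, and it uses no Riemann--Hilbert analysis.
\end{abstract}

\section{Introduction}

For an integrable function $f$ on the unit circle, let
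\[
D_n(f)=\det\left(f_{j-k}\right)_{j,k=0}^{n-1},\qquad
f_k=\int_0^{2\pi}f(e^{i\theta})e^{-ik\theta}\frac{d\theta}{2\pi}.
\]
We write the Fourier coefficients of other functions in the same way. Our subject is the size of $D_n(f)$ for the Fisher--Hartwig symbols
\begin{equation}\label{symbol}
f(z)=e^{V(z)}\prod_{j=1}^m\omega_{\alpha_j,\beta_j}(z/z_j),\qquad
\omega_{\alpha,\beta}(e^{i\theta})=e^{i\beta(\theta-\pi)}|e^{i\theta}-1|^{2\alpha},\quad 0<\theta<2\pi,
\end{equation}
where
\begin{itemize}
\item[(a)] $V$ is analytic near the unit circle and real on it,
\item[(b)] $z_j=e^{it_j}$ with $0\le t_1<\dots<t_m<2\pi$,
\item[(c)] $\alpha_j\ge0$ and $\beta_j\in i\mathbb R$ for every $j$.
\end{itemize}
These determinants are joint moments of the characteristic polynomial of a random unitary matrix, and they also describe the ground state of impenetrable bosons. Their history is surveyed in \cite{DIK}.

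Without singularities, the strong Szeg\H{o} theorem gives $\log D_n(e^V)=nV_0+\sum_{k\ge1}k|V_k|^2+o(1)$. For singularities in fixed positions, Widom \cite{Widom} and Basor \cite{Basor} proved that
\[
D_n(f)=E\,e^{nV_0}n^{\sum_j(\alpha_j^2-\beta_j^2)}(1+o(1)),
\]
with an explicit constant $E$, which in general degenerates when two of the $z_j$ meet. Claeys and Krasovsky \cite{CK} described the merging of two singularities in terms of the Painlev\'e V equation. Fahs \cite{Fahs} then determined $D_n(f)$ up to a bounded factor for every $m$ and all positions, and deduced a conjecture of Fyodorov and Keating. His proof groups the singularities into clusters and applies the steepest descent method, with a model Riemann--Hilbert problem for each cluster.

Other methods have appeared recently. Assiotis and Najnudel \cite{AN} used random orthogonal polynomials to prove the upper bound for $V=0$ and $\beta_j=0$, in the wider setting of circular beta ensembles. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} combined such polynomials with Gaussian multiplicative chaos to obtain Fisher--Hartwig asymptotics, with constants, for these ensembles, and they allow root singularities to approach each other. Bradinoff and Duits \cite{BrD} observed that the terms of Fahs' formula are all contained in one quadratic expression in the Fourier coefficients of $\log f$. They control the remainder by operator theory. Their bounds on the determinant exclude Fisher--Hartwig symbols, for which they bound the individual cumulants.

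We give a short proof of Fahs' theorem \cite[Theorem 1.1]{Fahs} in full. It also shows that the error depends only on
\begin{equation}\label{defK}
K=1+\sum_{j=1}^m|\alpha_j+\beta_j|+\sum_{k=1}^\infty k|V_k|,
\end{equation}
and not otherwise on $V$ or on the number of singularities.

\begin{theorem}\label{main}
Let $f$ be given by \eqref{symbol}, with {\rm(a)--(c)}. For all $n\ge1$,
\begin{multline*}
\log D_n(f)=nV_0+\sum_{j=1}^m(\alpha_j^2-\beta_j^2)\log n\\
+\sum_{1\le j<l\le m}2(\alpha_j\alpha_l-\beta_j\beta_l)
\log\left(\frac{1}{\sin\left|\frac{t_j-t_l}{2}\right|+n^{-1}}\right)+\mathcal O(K^4),
\end{multline*}
with an absolute implicit constant. In particular, the error is bounded uniformly in $n$ and in $0\le t_1<\dots<t_m<2\pi$.
\end{theorem}

\section{Method of proof of Theorem \ref{main}}\label{SecMethod}

Throughout, logarithms are principal, implicit constants are absolute, and
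\[
\gamma_j=\alpha_j+\beta_j,\qquad r=1-1/n .
\]
Note that $\Re\gamma_j\ge0$ and $0\le 1-r^k\le k/n$. Since $\arg(1-e^{i\theta})=(\theta-\pi)/2$ for $0<\theta<2\pi$, the function $L=\log f$ is
\begin{equation}\label{defL}
L(z)=V(z)+2\Re\sum_{j=1}^m\gamma_j\log(1-z/z_j).
\end{equation}
It is real, integrable and bounded above. Its Fourier coefficients are $L_0=V_0$ and
\begin{equation}\label{Lk}
L_k=V_k-\frac1k\sum_{j=1}^m\gamma_jz_j^{-k},\qquad\text{so that}\quad |L_k|\le \frac Kk,\qquad k\ge1.
\end{equation}
We compare $\log D_n(f)-nV_0$ with the truncated Szeg\H{o} sum
\[
S_n=\sum_{k=1}^nk|L_k|^2
\]
by means of two propositions, proved in Sections \ref{SecExp} and \ref{SecMaj}.

\begin{proposition}\label{PropDet}
Let $g$ be a real integrable function on the unit circle which is bounded above, and let $n\ge1$.
\begin{itemize}
\item[\rm(a)] We have $\displaystyle \log D_n(e^g)\le ng_0+\sum_{k=1}^\infty k|g_k|^2$.
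\item[\rm(b)] If $|g_k|\le K/k$ for all $k\ge1$, then
$\displaystyle \log D_n(e^g)\ge ng_0+\sum_{k=1}^nk|g_k|^2-2K^4-\log2$.
\end{itemize}
\end{proposition}

For $g=L$ the series in (a) generally diverges, so we apply (a) to a majorant of $L$.

\begin{proposition}\label{PropMaj}
For each $n\ge1$ there is a real continuous function $M$ on the unit circle such that $M\ge L$ away from $z_1,\dots,z_m$, and
\[
nM_0+\sum_{k=1}^\infty k|M_k|^2\le nV_0+S_n+59K^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The quadratic form of the Toeplitz matrix of $f$ is $\int|P|^2f\,\frac{d\theta}{2\pi}$, where $P$ runs over polynomials of degree less than $n$. Hence $0\le f\le e^M$ implies $D_n(f)\le D_n(e^M)$. Applying Proposition \ref{PropDet} (b) to $L$ and (a) to $M$, we get
\begin{equation}\label{twosided}
-2K^4-\log2\le\log D_n(f)-nV_0-S_n\le59K^2.
\end{equation}

It remains to evaluate $S_n$. By \eqref{Lk} and \eqref{defK},
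\begin{equation}\label{Sn}
S_n=\sum_{j,l=1}^m\gamma_j\overline{\gamma_l}\sum_{k=1}^n\frac{e^{ik(t_l-t_j)}}{k}+\mathcal O(K^2).
\end{equation}
For real $t$,
\[
\left|\sum_{k=1}^n\frac{e^{ikt}}k+\log(1-re^{it})\right|
\le\sum_{k=1}^n\frac{1-r^k}k+\sum_{k>n}\frac{r^k}k\le2.
\]
Here $|\arg(1-re^{it})|\le\pi/2$, and $|1-re^{it}|=\left(n^{-2}+4r\sin^2(t/2)\right)^{1/2}$ is within a factor $2$ of $|\sin(t/2)|+n^{-1}$. Therefore
\[
\sum_{k=1}^n\frac{e^{ikt}}k=\log\left(\frac1{|\sin(t/2)|+n^{-1}}\right)+\mathcal O(1).
\]
Insert this in \eqref{Sn}. Since $\overline{\gamma_j}=\alpha_j-\beta_j$, we have $|\gamma_j|^2=\alpha_j^2-\beta_j^2$ and $\gamma_j\overline{\gamma_l}+\gamma_l\overline{\gamma_j}=2(\alpha_j\alpha_l-\beta_j\beta_l)$, so \eqref{twosided} becomes the stated formula.
\end{proof}

\subsection{Structure and origin of the proofs of the propositions}

Proposition \ref{PropDet} follows from two classical identities, Gessel's expansion \eqref{Gessel} and the Cauchy identity \eqref{Cauchy}. We include proofs of both. Their use for Szeg\H{o} asymptotics is well established, see Borodin and Okounkov \cite{BO} and Bump and Diaconis \cite{BuD}. Part (a) is a known inequality, see \cite{Simon}. Part (b) is essentially Markov's inequality for the size of a random partition. Its closest precedent known to us is the work of Gorbunov \cite{Gorbunov}, who derives from a Gessel-type expansion a rate of convergence in the Szeg\H{o} theorem for $g$ in the Sobolev space $H^1$.

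The idea of enlarging the symbol before applying (a) goes back to Szeg\H{o}'s bound for two root singularities, reported by Lenard \cite{Lenard}; see also \cite{DIK}. One-sided approximation of jumps is likewise a classical subject \cite{Vaaler}. Up to a bounded term, $S_n$ is the quadratic expression of \cite{BrD}. What we add is the observation that Markov's inequality loses only a constant factor for singular symbols, together with an explicit majorant which matches this lower bound for roots and jumps at once.

\section{Expansion of the determinant}\label{SecExp}

We prove Proposition \ref{PropDet}. Since $D_n(e^{g})=e^{ng_0}D_n(e^{g-g_0})$, we may assume that $g_0=0$. For $|z|<1$, let
\[
h(z)=\exp\left(\sum_{k=1}^\infty g_kz^k\right)=\sum_{k=0}^\infty h_kz^k,
\]
so that $h_0=1$, and put $h_k=0$ for $k<0$. The function $\log|h|^2$ is the Poisson integral of $g$. Hence $h$ is bounded, and its boundary values satisfy $|h|^2=e^g$ almost everywhere. By Parseval's identity, the Toeplitz matrix of $e^g$ is $A^*A$, where $A=(h_{p-k})_{p\ge0,\ 0\le k<n}$.

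A partition $\lambda$ is a sequence of integers $\lambda_1\ge\lambda_2\ge\dots\ge0$ with finite sum $|\lambda|$. The number of its nonzero terms is denoted by $\ell(\lambda)$. Let
\[
s_\lambda=\det\left(h_{\lambda_i-i+j}\right)_{i,j=1}^N,\qquad N\ge\ell(\lambda).
\]
This does not depend on $N$, because the last row is $(0,\dots,0,1)$ when $\lambda_N=0$. The sets of $n$ rows of $A$ are exactly the sets $\{\lambda_i+n-i:1\le i\le n\}$ with $\ell(\lambda)\le n$, and the corresponding minor is $\pm s_\lambda$. Applying the Cauchy--Binet formula to the first $R$ rows of $A$ and letting $R\to\infty$, we obtain Gessel's expansion \cite{Gessel}
\begin{equation}\label{Gessel}
D_n(e^g)=\sum_{\ell(\lambda)\le n}|s_\lambda|^2.
\end{equation}
The sum over all partitions is given by the Cauchy identity \cite[I.4]{Macdonald},
\begin{equation}\label{Cauchy}
\sum_\lambda|s_\lambda|^2x^{|\lambda|}=Z(x),\qquad\text{where}\quad Z(x)=\exp\left(\sum_{k=1}^\infty k|g_k|^2x^k\right).
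\end{equation}
This identity of formal power series is proved in the Appendix. Since the $g_k$ are bounded, $Z$ is analytic for $|x|<1$, and so the series converges there.

\medskip\noindent\emph{Proof of (a).} By \eqref{Gessel}, \eqref{Cauchy} and monotone convergence,
\[
D_n(e^g)\le\sum_\lambda|s_\lambda|^2=\lim_{x\uparrow1}Z(x)=\exp\left(\sum_{k=1}^\infty k|g_k|^2\right).
\]

\noindent\emph{Proof of (b).} Let $0<x<1$. The number $(1-|\lambda|/n)x^{|\lambda|}$ is at most $1$, and it is negative when $\ell(\lambda)>n$, because $|\lambda|\ge\ell(\lambda)$. Hence
\[
D_n(e^g)\ge\sum_\lambda\left(1-\frac{|\lambda|}n\right)x^{|\lambda|}|s_\lambda|^2
=Z(x)-\frac{xZ'(x)}n
=Z(x)\left(1-\frac1n\sum_{k=1}^\infty k^2|g_k|^2x^k\right).
\]
Take $x=n/(n+2K^2)$. The last series is at most $K^2x/(1-x)=n/2$, so $D_n(e^g)\ge Z(x)/2$. Finally, $x^k\ge1-k(1-x)$ gives
\[
\log Z(x)\ge\sum_{k=1}^nk|g_k|^2-(1-x)\sum_{k=1}^nk^2|g_k|^2\ge\sum_{k=1}^nk|g_k|^2-2K^4,
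\]
since $1-x\le 2K^2/n$. This proves Proposition \ref{PropDet}.\qed

\section{Majorant of the symbol}\label{SecMaj}

We prove Proposition \ref{PropMaj}. Recall that $r=1-1/n$, and let
\[
q(z)=\frac{(1-r)^2z}{(1-rz)^2},\qquad\text{so that}\qquad 1-q(z)=\frac{(1-z)(1-r^2z)}{(1-rz)^2}.
\]
For $|z|\le1$ with $z\ne1$, we have $|q(z)|\le1$ and $q(z)\ne1$. On this set,
\begin{equation}\label{split}
\log(1-z)=u(z)+\log(1-q(z)),\qquad u(z)=2\log(1-rz)-\log(1-r^2z),
\end{equation}
because the two sides are continuous, have the same exponential, and vanish at $0$. Moreover $\log|1-q|\le|q|$ and $|\arg(1-q)|\le\arcsin|q|\le\frac\pi2|q|$. If $\Re\gamma\ge0$, it follows that
\begin{equation}\label{onesided}
\Re\left[\gamma\log(1-q)\right]\le\left(\Re\gamma+\frac\pi2|\Im\gamma|\right)|q|\le2|\gamma|\,|q|.
\end{equation}
By \eqref{defL}, \eqref{split} and \eqref{onesided}, the continuous function
\[
M(z)=V(z)+2\Re\sum_{j=1}^m\gamma_ju(z/z_j)+4\sum_{j=1}^m|\gamma_j|\,|q(z/z_j)|
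\]
satisfies $M\ge L$ away from $z_1,\dots,z_m$.

On the unit circle, $|q|$ is a multiple of the Poisson kernel:
\[
|q(z)|=\frac{(1-r)^2}{|1-rz|^2}=\frac1{2n-1}\left(1+2\Re\sum_{k=1}^\infty r^kz^k\right).
\]
Therefore $nM_0\le nV_0+4K$, and for $k\ge1$,
\begin{equation}\label{Mk}
M_k=V_k-\frac{2r^k-r^{2k}}k\sum_{j=1}^m\gamma_jz_j^{-k}+\frac{4r^k}{2n-1}\sum_{j=1}^m|\gamma_j|z_j^{-k}.
\end{equation}

For $k\le n$, we compare \eqref{Mk} with \eqref{Lk}. Since $1-2r^k+r^{2k}=(1-r^k)^2\le k/n$, we have $|M_k-L_k|\le5K/n$. Together with $k|L_k|\le K$, this gives
\[
\sum_{k=1}^nk|M_k|^2\le\sum_{k=1}^n\left(k|L_k|^2+\frac{10K^2}n+\frac{25K^2k}{n^2}\right)\le S_n+35K^2.
\]
For $k>n$, \eqref{Mk} gives $|M_k|\le|V_k|+6Kr^k/n$. Since $\sum_{k\ge1}kr^{2k}=r^2/(1-r^2)^2\le n^2/4$,
\[
\sum_{k>n}k|M_k|^2\le2\sum_{k=1}^\infty k|V_k|^2+\frac{72K^2}{n^2}\sum_{k=1}^\infty kr^{2k}\le20K^2.
\]
The errors add up to $4K+55K^2\le59K^2$. This proves Proposition \ref{PropMaj} and completes the proof of Theorem \ref{main}.\qed

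\section*{Appendix}
\subsubsection*{Proof of the Cauchy identity \eqref{Cauchy}}

We derive this standard identity from Cauchy's determinant, so that no theory of symmetric functions is needed. Both constant terms are $1$. Fix $d\ge1$.

On either side, the coefficient of $x^d$ is a polynomial in $g_1,\dots,g_d$ and their conjugates. By Newton's identities, there are $a_1,\dots,a_d\in\mathbb C$ with $kg_k=\sum_ia_i^k$ for $k\le d$. We may therefore assume that this relation holds for all $k\ge1$, that is, $h(z)=\prod_{i=1}^d(1-a_iz)^{-1}$. The two coefficients are now polynomials in the $a_i$ and $\overline{a_i}$, so it suffices to treat distinct $a_i$ in the open unit disc.

Put $\Delta=\prod_{i<j}|a_i-a_j|$. The functions
\[
\frac1{1-a_iz}=h(z)\prod_{j\ne i}(1-a_jz),\qquad i=1,\dots,d,
\]
are obtained from $z^{d-1}h,\dots,zh,h$ by the matrix $B$ of coefficients of the polynomials $\prod_{j\ne i}(z-a_j)$. Evaluating these polynomials at $a_1,\dots,a_d$ shows that $B$ times a Vandermonde matrix is diagonal, with determinant of modulus $\Delta^2$. Thus $|\det B|=\Delta$. Taking Gram determinants in $L^2(d\theta/2\pi)$ and using Cauchy's determinant, we find
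\[
\Delta^2D_d(|h|^2)=\det\left(\frac1{1-a_i\overline{a_j}}\right)_{i,j=1}^d
=\frac{\Delta^2}{\prod_{i,j}(1-a_i\overline{a_j})}
=\Delta^2\exp\left(\sum_{k=1}^\infty k|g_k|^2\right).
\]
Now replace each $a_i$ by $\sqrt x\,a_i$, where $0<x<1$. This multiplies $g_k$ and $h_k$ by $x^{k/2}$, and $s_\lambda$ by $x^{|\lambda|/2}$. By \eqref{Gessel},
\[
\sum_{\ell(\lambda)\le d}|s_\lambda|^2x^{|\lambda|}=Z(x).
\]
Every partition with $|\lambda|=d$ has $\ell(\lambda)\le d$, so the coefficients of $x^d$ in \eqref{Cauchy} agree.\qed

\end{document}
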